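\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\con}{\mathfrak c}
\newcommand{\er}{\mathbb R}
\newcommand{\qu}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\vf}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\MA}{\mathsf{MA}}
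\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title[Twisted sums and a Whitehead problem]{Twisted sums of $c_0$ and a Whitehead problem for Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which Banach spaces $X$ satisfy the conclusion of Sobczyk's theorem, that every twisted sum of $c_0$ and $X$ is trivial? We introduce a sufficient condition on convex hulls of finite subsets of $X$, the Freese--Nation property. We prove that it is consistent, with the continuum arbitrarily large, that this condition is also necessary for all Banach spaces of density less than the continuum. Necessity fails under $\MA(\omega_1)$ and, in contrast with Shelah's theorem on Whitehead groups, it also fails in the constructible universe.

In $\ZFC$ the property characterizes the spaces that have only trivial twisted sums with all closed ideals of all spaces $\ell_\infty(I)$. No nonseparable $C(K)$ space has it, but there are $L_1$-preduals of every infinite density that do.
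\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ and $X$ be Banach spaces. By a \emph{twisted sum} of $Z$ and $X$ one means an exact sequence
\[0\to Z\to Y\to X\to 0\]
of Banach spaces and bounded operators. It is \emph{trivial} when the copy of $Z$ is complemented in $Y$. One writes $\Ext(X,Z)=0$ when all such sequences are trivial; see \cite{ACCGM} for background.

In this language, Sobczyk's theorem says that $\Ext(X,c_0)=0$ for every separable $X$. The same is true of $X=\ell_1(\Gamma)$. The search for other nonseparable examples has centred on the question of Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY} whether $\Ext(C(K),c_0)\ne0$ for every nonmetrizable compact $K$. After partial positive results in \cite{Ca16} and \cite{CT16}, Marciszewski and Plebanek \cite{MP} showed that $\Ext(C(2^{\omega_1}),c_0)=0$ under Martin's axiom $\MA(\omega_1)$; see \cite{CT19} for further examples. Avil\'es, Marciszewski and Plebanek \cite{AMP} then proved that under the continuum hypothesis ($\CH$) the answer is positive for all $K$. The general question behind this work is the following.

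\begin{problem}\label{i:1}
Which Banach spaces $X$ satisfy $\Ext(X,c_0)=0$?
\end{problem}

In \cite{AMP} the condition is translated into the language of countable discrete extensions of the dual ball, and several necessary conditions are derived. We are not aware of an earlier description in terms of the geometry of $X$, for any uncountable density and under any axioms.

Problem \ref{i:1} is a relative of Whitehead's problem on abelian groups $G$ with $\Ext(G,\mathbb Z)=0$. Shelah \cite{Sh74} proved that such groups of size $\omega_1$ are free if $V=L$, and need not be free under $\MA(\omega_1)$. For Banach spaces one must first find out what plays the role of freeness. Write $\aco$ for the absolutely convex hull. We say that $X$ has the \emph{Freese--Nation property} if there are a constant $r$ and finite sets $A(x)\sub B_X$, for $x\in X$, such that
\[B_X\cap\aco S\ \sub\ r\cdot\aco\bigcup_{x\in S}A(x)\quad\mbox{for every finite } S\sub X.\]
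Thus any cancellation among finitely many vectors is accounted for by finite sets attached to each of them in advance. The name refers to the interpolation property of lattices and Boolean algebras studied in \cite{FN} and \cite{HS}.

Our main result is Theorem \ref{m:2}: \emph{it is consistent, with $\con$ arbitrarily large, that a Banach space $X$ of density less than $\con$ satisfies $\Ext(X,c_0)=0$ if and only if it has the Freese--Nation property.} The property is sufficient in $\ZFC$, so in this model the class in Problem \ref{i:1} is as small as it can be below the continuum. We do not settle the case of density at least $\con$.

In Section \ref{fn} we show that the Freese--Nation property holds exactly when $\Ext(X,J)=0$ for every closed ideal $J$ of every space $\ell_\infty(I)$. We also express it through retractions onto the dual ball. Section \ref{go} describes the forcing, and Section \ref{main} contains the main theorem. There we also prove that under Martin's axiom the property characterizes, below $\con$, the spaces for which $\Ext(X,c_0)=0$ holds in all $ccc$ extensions.

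Sections \ref{ck} and \ref{lp} use no additional axioms. In the first we show that a space with the Freese--Nation property contains no nonseparable $C(K)$. Together with the theorem of Marciszewski and Plebanek, this shows that our characterization is independent of $\ZFC$. In the second we construct $L_1$-preduals $X$ of every infinite density with $\Ext(X,c_0)=0$. So the question from \cite{CCKY}, asked for $L_1$-preduals in place of $C(K)$ spaces, has a negative answer in $\ZFC$. Section \ref{L} shows that the analogy with groups is not complete, because the characterization fails if $V=L$. Open problems are stated in Section \ref{op}.

\section{Preliminaries}\label{pr}

All spaces are real, and $B_X$ is the closed unit ball of $X$. A \emph{linear functional} is not assumed to be continuous, while an \emph{operator} is always bounded. We put $\aco\emptyset=\{0\}$. The hull of a finite set is compact, so separation in a finite-dimensional space gives the following.

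\begin{lemma}\label{p:1}
Let $B$ be a finite subset of a vector space and let $r>0$. Then $z\in r\cdot\aco B$ if and only if $\vf(z)\le r$ for every linear functional $\vf$ such that $|\vf|\le1$ on $B$.
\end{lemma}

For a proper filter $\cF$ on a set $I$ let
\[c_0(\cF)=\{f\in\ell_\infty(I):\lim\nolimits_{\cF}f=0\}.\]
These are the proper closed ideals of $\ell_\infty(I)$, and they include $c_0$ and $c_0(\Gamma)$. Let $Q:\ell_\infty(I)\to\ell_\infty(I)/c_0(\cF)$ be the quotient map, so that $\|Qf\|=\limsup_\cF|f|$. A \emph{lifting} of an operator $T:X\to\ell_\infty(I)/c_0(\cF)$ is an operator $U:X\to\ell_\infty(I)$ with $QU=T$. It is given by a bounded family in $X^*$ indexed by $I$. The next fact is standard; for $c_0$ it is part of \cite[Theorem 3.1]{AMP}.

\begin{lemma}\label{p:2}
$\Ext(X,c_0(\cF))=0$ if and only if every operator from $X$ to $\ell_\infty(I)/c_0(\cF)$ has a lifting.
\end{lemma}

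\begin{proof}
Given $T$, the space $\{(f,x):Qf=Tx\}$ is a twisted sum of $c_0(\cF)$ and $X$, and a splitting of it yields a lifting. Conversely, let $c_0(\cF)\sub Y$ be the kernel of a surjection $q:Y\to X$. Extend the inclusion $c_0(\cF)\to\ell_\infty(I)$ to an operator $R:Y\to\ell_\infty(I)$. Then $QR=Tq$ for some operator $T$. If $U$ lifts $T$, then $R-Uq$ projects $Y$ onto $c_0(\cF)$.
\end{proof}

For forcing and constructibility we follow \cite{Ku}. In particular, $q\le p$ means that $q$ is the stronger condition.

\section{On the Freese--Nation property}\label{fn}

If $A$ is a set-valued map, we write $A[S]=\bigcup_{x\in S}A(x)$.

\begin{definition}\label{f:1}
A normed space $X$ has the \emph{Freese--Nation property}, briefly FN, with constant $r>0$ if one can assign a finite set $A(x)\sub B_X$ to every $x\in X$ so that
\[B_X\cap\aco S\sub r\cdot\aco A[S]\quad\mbox{for every finite }S\sub X.\]
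\end{definition}

By a \emph{rational combination} of $x_1,\dots,x_m$ we mean a vector $\sum_i t_ix_i$, where $t_i\in\qu$ and $\sum_i|t_i|\le1$.

\begin{lemma}\label{f:2}
Let $D$ be a dense subset of $X$, and let $A(x)\sub B_X$ be finite for $x\in D$. Suppose that, for every finite $S\sub D$, each rational combination of elements of $S$ that lies in $B_X$ belongs to $r\cdot\aco A[S]$. Then $X$ has FN.
\end{lemma}

\begin{proof}
For $x\in X$ choose $d(x)\in D$ with $\|x-d(x)\|\le1$, and put $A'(x)=A(d(x))\cup\{x-d(x)\}$. Let $S=\{x_1,\dots,x_m\}$ and $z=\sum_it_ix_i\in B_X$, where $\sum_i|t_i|\le1$. The vector $z'=\sum_it_id(x_i)$ has norm at most $2$. Hence $z'/2$ is a limit of rational combinations of the $d(x_i)$ that lie in $B_X$, and so $z'\in2r\cdot\aco A'[S]$. As $z-z'\in\aco A'[S]$, we get $z\in(2r+1)\aco A'[S]$.
\end{proof}

Condition (iii) below is in the spirit of Shirokov's description of Dugundji spaces \cite{Shi}.

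\begin{theorem}\label{f:3}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has FN.
\item $\Ext(X,c_0(\cF))=0$ for every filter $\cF$ on any set.
\item For every compact space $L$ containing $(B_{X^*},weak^*)$ there is a bounded map $\rho:L\to X^*$ which is the identity on $B_{X^*}$ and is $weak^*$ continuous at each point of $B_{X^*}$.
\item Every dense linear subspace of $X$ has FN.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\to(ii)$. Let $A$ and $r$ witness FN, and let $T:X\to\ell_\infty(I)/c_0(\cF)$ have norm less than $1$. Using a Hamel basis, choose linear functionals $\vf_i$ on $X$ such that $(\vf_i(x))_{i\in I}$ represents $Tx$ for every $x$. Put
\[S_i=\{x\in X:|\vf_i|\le1\mbox{ on }A(x)\}.\]
Since $A(x)$ is a finite subset of $B_X$, we have $\{i:x\in S_i\}\in\cF$ for each $x$.

Fix $i$, and let $p$ be the Minkowski functional of $\aco S_i$ on the linear span $E$ of $S_i$. By FN, $|\vf_i|\le r$ on $B_X\cap\aco S_i$. Hence $|\vf_i(z)|\le r\|z\|+rp(z)$ for $z\in E$. Apply the Hahn--Banach theorem to the functional $(z,z)\mapsto\vf_i(z)$ on the diagonal of $X\times E$, with the seminorm $(x,z)\mapsto r\|x\|+rp(z)$. This gives $\psi_i\in X^*$ such that $\|\psi_i\|\le r$ and $|\vf_i-\psi_i|\le rp$ on $E$. In particular $|\vf_i-\psi_i|\le r$ on $S_i$.

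The operator $Ux=(\psi_i(x))_{i\in I}$ therefore satisfies $\|QUx-Tx\|\le r$ for \emph{all} $x\in X$. By homogeneity $QU=T$, and Lemma \ref{p:2} applies.

$(ii)\to(iii)$. Let $\cF$ be the filter on the set $L$ generated by the neighbourhoods of $B_{X^*}$. Regard $x\in X$ as a function on $B_{X^*}$, and extend it to $\widehat x\in C(L)$ of the same norm. Any two continuous extensions differ by an element of $c_0(\cF)$, so $Tx=Q\widehat x$ defines an operator. A lifting of $T$ is a bounded map $\rho:L\to X^*$ such that $\rho(l)(x)-\widehat x(l)\to0$ along $\cF$ for every $x$. Such a map is as required.

$(iii)\to(iv)$. Let $D$ be a dense subspace and $L=\prod_{x\in D}[-\|x\|,\|x\|]$. Identify $B_{X^*}$ with the set of linear elements of $L$. Take $\rho$ as in (iii), with norms bounded by $r$.

For a linear functional $\vf$ on $D$, define $\overline\vf\in L$ by letting $\overline\vf(x)$ be the point of $[-\|x\|,\|x\|]$ nearest to $\vf(x)$. For a finite $B\sub B_D$ let $L_B$ be the closure of $\{\overline\vf:|\vf|\le1\mbox{ on }B\}$. If $x/\|x\|\in B$, then $\overline\vf(x)=\vf(x)$ for all these $\vf$. It follows that every point of $\bigcap_BL_B$ is linear, that is, belongs to $B_{X^*}$.

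For $x\in D$, the set $N_x=\{l\in L:|\rho(l)(x)-l(x)|<1\}$ is a neighbourhood of $B_{X^*}$. By compactness there is a finite $A(x)\sub B_D$ with $L_{A(x)}\sub N_x$. We may assume that it contains $x/\|x\|$ when $x\neq0$.

Now let $S\sub D$ be finite and let $|\vf|\le1$ on $A[S]$. Then $\rho(\overline\vf)$ has norm at most $r$ and differs from $\vf$ by less than $1$ on $S$. So $\vf\le r+1$ on $B_D\cap\aco S$. By Lemma \ref{p:1}, $D$ has FN.

The implication $(iv)\to(i)$ is trivial.
\end{proof}

By (ii), FN is preserved by isomorphisms, complemented subspaces and twisted sums. In a forcing extension a Banach space from the ground model is dense in its completion, so Lemma \ref{f:2} gives one more permanence property.

\begin{corollary}\label{f:4}
If $X$ has FN, then in every forcing extension its completion $\overline X$ has FN, and hence $\Ext(\overline X,c_0)=0$.
\end{corollary}

\section{Generic sequences of functionals}\label{go}

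The basic poset below is a linear version of the familiar finite-condition forcing that embeds a given structure into $P(\omega)/\mathrm{fin}$.

Fix an infinite cardinal $\kappa$. For $a\sub\kappa$ let $D_a$ be the space of finitely supported functions $\kappa\to\qu$ with support contained in $a$. A function $\sigma:a\to\qu$ acts on $D_a$ by $\sigma(d)=\sum_{\xi\in a}\sigma(\xi)d(\xi)$. Hulls of subsets of $D_\kappa$ are taken in the real vector space $c_{00}(\kappa)$.

\begin{definition}\label{g:1}
Let $\bA$ be the set of triples $u=(a,s,B)$, where
\begin{enumerate}[(i)]
\item $a\sub\kappa$ and $B\sub D_a$ are finite;
\item $s=(s_k)_{k<n}$ is a finite sequence of functions $a\to\qu$.
\end{enumerate}
We write $a^u$, $s^u$, $B^u$ for the entries of $u$, and $n^u$ for the length of $s^u$. We put $v\le u$ if $a^v\supseteq a^u$, $B^v\supseteq B^u$, $n^v\ge n^u$, the function $s^v_k$ extends $s^u_k$ for $k<n^u$, and
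\[|s^v_k(b)|\le1\quad\mbox{whenever } b\in B^u\mbox{ and } n^u\le k<n^v.\]
For $W\sub D_\kappa$ let $\bA(W)=\{u\in\bA:B^u\sub W\}$.
\end{definition}

Thus $B^u$ is a promise about the terms that will be added to $s^u$. Suppose that $n^u=n^v$, and that $s^u_k$ and $s^v_k$ agree on $a^u\cap a^v$ for every $k$. Then taking unions gives a common extension of $u$ and $v$. By the $\Delta$-system lemma, every $\bA(W)$ is $ccc$.

We consider finite support iterations $(\bP_\alpha)_{\alpha\le\theta}$ whose $\alpha$-th iterand is $\bA(\dot W_\alpha)$, where $\dot W_\alpha$ is a $\bP_\alpha$-name for a subset of $D_\kappa$. Every such iteration is $ccc$. The set $\bA$ and its order are absolute, so by induction on $\alpha$ the conditions whose coordinates are actual elements of $\bA$ are dense. We use only these. That is, $\bP_\alpha$ consists of the functions $p$ from finite subsets of $\alpha$ to $\bA$ such that
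\begin{equation}\label{e:1}
p|\beta\Vdash B^{p(\beta)}\sub\dot W_\beta\quad\mbox{for every }\beta\in\dom p,
\end{equation}
and $q\le p$ means that $\dom q\supseteq\dom p$ and $q(\beta)\le p(\beta)$ for $\beta\in\dom p$.

Fix $\alpha<\theta$, and let $G\sub\bP_\theta$ be generic. One can always enlarge $a^{p(\alpha)}$, and one can always add the zero function to $s^{p(\alpha)}$. So for each $n$ the functions $s_n^{p(\alpha)}$, for $p\in G$, combine to a $\qu$-linear map $\vf_n:D_\kappa\to\qu$. By genericity, each $b\in W_\alpha$ belongs to $B^{p(\alpha)}$ for some $p\in G$. Therefore
\begin{equation}\label{e:2}
\mbox{for every } b\in W_\alpha,\quad|\vf_n(b)|\le1\mbox{ for almost all }n.
\end{equation}

The next lemma is the key step. Finitely many conditions restrict a new term of the generic sequence only through their own promises. So any functional that keeps these promises can be inserted as that term.

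\begin{lemma}\label{g:2}
Let $\lambda\le\kappa$ and $r\in\mathbb N$. Suppose that $p_*\in\bP_\theta$ forces that $\dot W_\alpha\sub D_\lambda$, and that $\dot\psi_n:D_\lambda\to\er$, for $n\in\omega$, are $\qu$-linear maps with $|\dot\psi_n|\le r$ on $\dot W_\alpha$. For $i=1,\dots,m$ let $d_i\in D_\lambda$, and let $p_i\le p_*$ be such that $\alpha\in\dom p_i$ and
\begin{equation}\label{e:3}
p_i\Vdash|\dot\psi_n(d_i)-\dot\vf_n(d_i)|\le1\mbox{ for all }n\ge n^{p_i(\alpha)}.
\end{equation}
Let $z$ be a rational combination of $d_1,\dots,d_m$. If the $p_i$ have a common extension $q$ with $z\in B^{q(\alpha)}$, then
\[z\in(r+1)\cdot\aco\bigcup_{i\le m}B^{p_i(\alpha)}.\]
\end{lemma}

\begin{proof}
We may assume that all $d_i$ are supported in $a=a^{q(\alpha)}$. For $\beta\in\dom q$ let $B_\beta$ be the union of the sets $B^{p_i(\beta)}$ over those $i$ for which $\beta\in\dom p_i$.

Suppose that $z\notin(r+1)\aco B_\alpha$. By Lemma \ref{p:1} there is $\sigma:a\to\er$ such that
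\[|\sigma|\le1\mbox{ on }B_\alpha\quad\mbox{and}\quad\sigma(z)>r+1.\]
After multiplying $\sigma$ by a number slightly less than $1$ and perturbing it, we may assume that its values are rational. Define a function $q'$ on $\dom q$ by
\[q'(\beta)=\begin{cases}
q(\beta)&\mbox{if }\beta<\alpha,\\
(a,\ s^{q(\alpha)}{}^\frown\sigma,\ B_\alpha)&\mbox{if }\beta=\alpha,\\
(a^{q(\beta)},\ s^{q(\beta)},\ B_\beta)&\mbox{if }\beta>\alpha.
\end{cases}\]
So we append $\sigma$ at stage $\alpha$, and from that stage on we keep only the promises made by the $p_i$.
\medskip

\noindent{\sc Claim.} $q'\in\bP_\theta$, and $q'\le p_i$ for every $i$.
\medskip

First, $q'(\beta)\le p_i(\beta)$ in $\bA$ for every $\beta\in\dom p_i$. For $\beta\ne\alpha$ this follows from $q(\beta)\le p_i(\beta)$. For $\beta=\alpha$ we also use that $|\sigma|\le1$ on $B^{p_i(\alpha)}$.

We now check \eqref{e:1} by induction on $\beta\in\dom q'$. There is nothing to do for $\beta<\alpha$. Let $\beta\ge\alpha$ and suppose that $q'|\beta\in\bP_\beta$. Then $q'|\beta\le p_i|\beta$ for every $i$, so $q'|\beta$ forces each of the sets making up $B_\beta$ to be contained in $\dot W_\beta$. This proves the claim.
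\medskip

Let $n=n^{q(\alpha)}$. The condition $q'$ forces that $\dot\vf_n$ agrees with $\sigma$ on $D_a$. Since $n\ge n^{p_i(\alpha)}$, by \eqref{e:3} it forces $|\dot\psi_n(d_i)-\sigma(d_i)|\le1$ for all $i$. Hence it forces $|\dot\psi_n(z)-\sigma(z)|\le1$. On the other hand, $q'|\alpha=q|\alpha$ forces $z\in\dot W_\alpha$, so $q'$ forces $|\dot\psi_n(z)|\le r$. This contradicts $\sigma(z)>r+1$.
\end{proof}

\section{Trivial twisted sums of $c_0$ and $X$}\label{main}

Let $X$ be a Banach space with a dense subset $\{x_\xi:\xi<\lambda\}$, where $\omega\le\lambda\le\kappa$. Define $\pi:c_{00}(\lambda)\to X$ by $\pi d=\sum_\xi d(\xi)x_\xi$, and put
\[W_X=\{d\in D_\lambda:\|\pi d\|\le1\}.\]

\begin{lemma}\label{m:1}
\begin{enumerate}[(a)]
\item Suppose that $\Ext(X,c_0)=0$. Let $\vf_n:D_\lambda\to\qu$ be $\qu$-linear maps such that, for each $b\in W_X$, $|\vf_n(b)|\le1$ for almost all $n$. Then there are $r\in\mathbb N$ and $\qu$-linear maps $\psi_n:D_\lambda\to\er$ such that $|\psi_n|\le r$ on $W_X$ and $\psi_n-\vf_n\to0$ pointwise.
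\item Suppose that finite sets $A(d)\sub W_X$, for $d\in D_\lambda$, and a constant $r$ have the following property: if $S\sub D_\lambda$ is finite and $z\in W_X$ is a rational combination of elements of $S$, then $z\in r\cdot\aco A[S]$. Then $X$ has FN.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t>\|\pi d\|$ is rational, then $d/t\in W_X$. Hence $\limsup_n|\vf_n(d)|\le\|\pi d\|$ for every $d\in D_\lambda$. So the formula $T\pi d=Q((\vf_n(d))_n)$ defines a $\qu$-linear contraction on a dense $\qu$-subspace of $X$. It extends to an operator $T:X\to\ell_\infty/c_0$. By Lemma \ref{p:2}, $T$ has a lifting, given by a bounded sequence $(x_n^*)_n$. Put $\psi_n=x_n^*\circ\pi$.

(b) For $x\in\pi[D_\lambda]$ choose $d_x\in D_\lambda$ with $\pi d_x=x$. Apply Lemma \ref{f:2} to the map $x\mapsto\pi[A(d_x)]$.
\end{proof}

\begin{theorem}\label{m:2}
Let $\kappa$ be an uncountable regular cardinal with $\kappa^{<\kappa}=\kappa$. There is a $ccc$ forcing extension in which $\con=\kappa$ and the following are equivalent for every Banach space $X$ of density less than $\con$.
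\begin{enumerate}[(i)]
\item Every twisted sum of $c_0$ and $X$ is trivial.
\item $X$ has the Freese--Nation property.
\item $\Ext(X,J)=0$ for every set $I$ and every closed ideal $J$ of $\ell_\infty(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use an iteration of length $\theta=\kappa$ as in Section \ref{go}. Each $\bP_\alpha$ is $ccc$ and has size at most $\kappa$. So there are at most $\kappa$ nice $\bP_\alpha$-names for subsets of the sets $D_\lambda$ with $\lambda<\kappa$. As $\kappa$ is regular, every such subset in the final model has a $\bP_\alpha$-name for some $\alpha<\kappa$. By the usual bookkeeping we can therefore choose the names $\dot W_\alpha$ so that, in the final model $V[G]$, every subset of any $D_\lambda$ with $\lambda<\kappa$ equals $W_\alpha$ for some $\alpha<\kappa$. New reals are added cofinally often and $\kappa^\omega=\kappa$, so $\con=\kappa$ in $V[G]$.

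By Theorem \ref{f:3} we only need to prove $(i)\to(ii)$. Work in $V[G]$. Let $X$ satisfy (i) and have a dense subset indexed by an infinite cardinal $\lambda<\kappa$. Choose $\alpha$ with $W_\alpha=W_X$, and let $(\vf_n)_n$ be the generic sequence added at stage $\alpha$. By \eqref{e:2}, Lemma \ref{m:1}(a) provides $r$ and $(\psi_n)_n$. Fix a name for this sequence and a condition $p_*\in G$ as in Lemma \ref{g:2}.

Let $d\in D_\lambda$. There is $N$ such that $|\psi_n(d)-\vf_n(d)|\le1$ for all $n\ge N$, and some condition in $G$ forces this. Extend it to $p_d\in G$ such that $p_d\le p_*$, $\alpha\in\dom p_d$ and $n^{p_d(\alpha)}\ge N$. Then $d$ and $p_d$ satisfy \eqref{e:3}. Put
\[A(d)=B^{p_d(\alpha)}\sub W_X.\]

Let $S\sub D_\lambda$ be finite and nonempty, and let $z\in W_X$ be a rational combination of its elements. There is $q\in G$ that extends all $p_d$, $d\in S$, and satisfies $z\in B^{q(\alpha)}$. These finitely many conditions and vectors belong to the ground model. Lemma \ref{g:2}, applied there, gives $z\in(r+1)\aco A[S]$. By Lemma \ref{m:1}(b), $X$ has FN.
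\end{proof}

Theorem \ref{m:2} may be compared with the fact that a nonfree abelian group is not a Whitehead group after enough Cohen reals are added; see \cite{BLS}. Lemma \ref{g:2} also identifies the role of FN under Martin's axiom.

\begin{theorem}\label{m:3}
Assume $\MA(\lambda)$. A Banach space $X$ of density at most $\lambda$ has FN if and only if $\Ext(\overline X,c_0)=0$ in every $ccc$ forcing extension.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{f:4}. For the other, take $\kappa=\lambda$, $\theta=1$, $\alpha=0$ and $W_0=W_X$. By the assumption and Lemma \ref{m:1}(a), there are $p_*$, $r$ and names $\dot\psi_n$ as in Lemma \ref{g:2} such that $p_*$ forces $\dot\psi_n-\dot\vf_n\to0$ pointwise.

For each $d\in D_\lambda$, the conditions satisfying \eqref{e:3} for $d$ are dense below $p_*$. By $\MA(\lambda)$ we can choose such conditions $p_d\le p_*$ in a single filter. Finitely many of them have a common extension $q$, and any given $z\in W_X$ can be added to $B^{q(0)}$. So Lemmas \ref{g:2} and \ref{m:1}(b) apply to $A(d)=B^{p_d(0)}$.
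\end{proof}

\section{On $C(K)$ spaces}\label{ck}

The Freese--Nation property makes all nonseparable subspaces contain copies of $\ell_1(\omega_1)$ that are independent of one another.

\begin{theorem}\label{c:1}
Let $X$ have FN with constant $r$, and let $\lambda$ be an uncountable regular cardinal. Let $Y_1,\dots,Y_k$ be closed subspaces of $X$ of density at least $\lambda$. Then there are pairwise disjoint sets $\Gamma_i\sub Y_i$, each consisting of $\lambda$ unit vectors, such that
\[\Big\|\sum_yt_yy\Big\|\ge\frac1{4r}\sum_y|t_y|\]
for all finitely supported families of scalars indexed by $\bigcup_i\Gamma_i$.
\end{theorem}

\begin{proof}
Note first that if $E\sub X$ is spanned by fewer than $\lambda$ vectors, then each $Y_i$ contains a unit vector at distance at least $1/3$ from $E$. Otherwise the unit sphere of $Y_i$ would contain a $2/3$-net of size less than $\lambda$. By Riesz's lemma this net would span a dense subspace of $Y_i$.

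Partition $\lambda$ into stationary sets $P_1,\dots,P_k$. We define vectors $x_\alpha$ and finite-dimensional spaces $F_\alpha$ by recursion on $\alpha<\lambda$. Let $E_\alpha$ be the algebraic sum of the $F_\beta$ with $\beta<\alpha$. If $\alpha\in P_i$, choose a unit vector $y_\alpha\in Y_i$ with $\dist(y_\alpha,E_\alpha)\ge1/3$. Put $x_\alpha=4ry_\alpha$, and let $F_\alpha$ be the span of $A(x_\alpha)\cup\{x_\alpha\}$.

For a limit ordinal $\alpha$, the finite-dimensional space $F_\alpha\cap E_\alpha$ lies in some $E_\beta$ with $\beta<\alpha$. By the pressing down lemma there are $\gamma<\lambda$ and stationary sets $P_i'\sub P_i\setminus\gamma$ such that $F_\alpha\cap E_\alpha\sub E_\gamma$ for $\alpha\in\bigcup_iP'_i$. Let $\Gamma_i=\{y_\alpha:\alpha\in P_i'\}$.

Suppose that the estimate fails. Then there are $\alpha_1<\dots<\alpha_m$ in $\bigcup_iP_i'$ and scalars with $\sum_j|t_j|=1$ such that $z=\sum_jt_jx_{\alpha_j}\in B_X$. By FN we can write $z=\sum_ju_j$, where $u_j\in F_{\alpha_j}$ and $\sum_j\|u_j\|\le r$. The vectors $w_j=t_jx_{\alpha_j}-u_j\in F_{\alpha_j}$ sum to zero. If $w_l\in E_\gamma$ for all $l>j$, then
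\[w_j=-\sum_{l\ne j}w_l\in F_{\alpha_j}\cap E_{\alpha_j}\sub E_\gamma.\]
By downward induction all $w_j$ lie in $E_\gamma$. Hence $\|u_j\|\ge\dist(t_jx_{\alpha_j},E_\gamma)\ge4r|t_j|/3$. Summing over $j$ gives $r\ge4r/3$, a contradiction.
\end{proof}

\begin{theorem}\label{c:2}
If $C(K)$ embeds isomorphically into a space with FN, then $K$ is metrizable.
\end{theorem}

\begin{proof}
By Theorem \ref{c:1} there is $c>0$ with the following property. Any finitely many nonseparable closed subspaces of $C(K)$ contain pairwise disjoint uncountable sets of vectors of norm at most $1$, whose union satisfies $\|\sum t_yy\|\ge c\sum|t_y|$. Fix an integer $k>2/c$. Suppose that $K$ is not metrizable, and let $H$ be the set of points of $K$ that have no metrizable neighbourhood.

If $H$ is infinite, take disjoint open sets $U_1,\dots,U_k$ meeting $H$. The space $Y_i$ of continuous functions vanishing off $U_i$ is nonseparable. But $\|y_1+\dots+y_k\|\le1<ck$ for any $y_i\in B_{Y_i}$, a contradiction.

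If $H$ is finite, the space $Y$ of continuous functions vanishing on $H$ is nonseparable. Let $\Gamma\sub B_Y$ be an uncountable set as above. For $f\in Y$, the set $\{|f|\ge1/k\}$ is compact and locally metrizable, hence metrizable. Since $C(M)$ is separable for metrizable compact $M$, we can choose inductively $f_j=y_j-y_j'$ for $j\le k$, using $2k$ distinct elements of $\Gamma$, so that
\[|f_j|\le1/k\quad\mbox{on}\quad\bigcup_{l<j}\{|f_l|\ge1/k\}.\]
At each point at most one $|f_j|$ exceeds $1/k$. So $\|\sum_jf_j\|\le3<2ck$, again a contradiction.
\end{proof}

In the model of Theorem \ref{m:2}, both theorems apply to every $X$ of density less than $\con$ with $\Ext(X,c_0)=0$. In $\ZFC$, Theorems \ref{f:3} and \ref{c:2} give the following.

\begin{corollary}\label{c:3}
A compact space $K$ is metrizable if and only if $\Ext(C(K),c_0(\cF))=0$ for every filter $\cF$.
\end{corollary}

Here the forward implication uses that separable spaces have FN, see Example \ref{l:2}. If $B_{X^*}$ is an absolute retract, then condition (iii) of Theorem \ref{f:3} holds. So Theorem \ref{c:2} also extends \cite[Theorem 6.1]{MP}, by which the dual ball of a nonseparable $C(K)$ is never an absolute retract.

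By \cite[Corollary 5.2]{MP}, $\MA(\omega_1)$ implies $\Ext(C(2^{\omega_1}),c_0)=0$. This space fails FN by Theorem \ref{c:2}. Together with Theorem \ref{m:2} for $\kappa=\omega_2$, this proves the next result.

\begin{corollary}\label{c:4}
It is independent of $\ZFC$ whether every Banach space $X$ of density $\omega_1$ with $\Ext(X,c_0)=0$ has the Freese--Nation property.
\end{corollary}

\section{Nonseparable $L_1$-preduals}\label{lp}

The following criterion resembles the local extension property of \cite[Section 4]{MP}. That property asks for bounded common extensions of two measures. Here any finite number of functionals must be extended with one bound.

\begin{lemma}\label{l:1}
Let $\cE$ be a family of finite-dimensional subspaces of $X$ whose union $D$ is a dense linear subspace. Suppose that whenever $E_1,\dots,E_m\in\cE$ and a linear functional $\vf$ on $D$ has norm at most $1$ on each $E_j$, some element of $B_{X^*}$ agrees with $\vf$ on $\bigcup_jE_j$. Then $X$ has FN.
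\end{lemma}

\begin{proof}
For $x\in D$ choose $E\in\cE$ containing $x$, and a finite set $A(x)\sub B_E$ with $\frac12B_E\sub\aco A(x)$. If $S\sub D$ is finite and $|\vf|\le1$ on $A[S]$, then $\vf$ agrees on $S$ with a functional of norm at most $2$. So $\vf\le2$ on $B_X\cap\aco S$. Now use Lemmas \ref{p:1} and \ref{f:2}.
\end{proof}

\begin{example}\label{l:2}
Every $\ell_1$-sum of separable spaces $X_\gamma$ has FN. Indeed, take finite-dimensional spaces $E_{\gamma,0}\sub E_{\gamma,1}\sub\dots$ with union dense in $X_\gamma$, and let $\cE$ consist of their finite sums. Given $E_1,\dots,E_m$ and $\vf$, extend $\vf$ to each $X_\gamma$ from the largest $E_{\gamma,n}$ that occurs as a summand.
\end{example}

The next spaces are of a different kind. Their duals are $L_1$-spaces and so contain no copy of $c_0$. Hence they do not even have $\ell_1$ as a quotient. Inductive systems of spaces $\ell_\infty^n$ indexed by the finite subsets of a cardinal were used, for another purpose, by Lopez-Abad \cite{LA}.

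\begin{theorem}\label{l:3}
For every infinite cardinal $\kappa$ there is a Banach space $X$ of density $\kappa$ such that $X^*$ is isometric to an $L_1$-space and $X$ has FN. In particular $\Ext(X,c_0)=0$.
\end{theorem}

\begin{proof}
For finite $a\sub\kappa$ we define, by induction on $|a|$, spaces $G_a=\ell_1^{n(a)}$ and linear contractions $\pi^a_b:G_a\to G_b$ for $b\sub a$. They will satisfy $\pi^a_a=\mathrm{id}$ and $\pi^b_c\pi^a_b=\pi^a_c$. Call a family of vectors $g_b\in G_b$ \emph{coherent} if $\pi^b_cg_b=g_c$ whenever $c\sub b$ are among its indices.

Put $G_\emptyset=\{0\}$. For $a\ne\emptyset$ let $M_a$ be the space of coherent families $(g_b)_{b\subsetneq a}$, with the norm $\max_b\|g_b\|$. Its unit ball is a symmetric polytope. So for some $n(a)\ge1$ there is a linear map $q_a:\ell_1^{n(a)}\to M_a$ that takes the unit ball onto the unit ball. For $b\subsetneq a$ let $\pi^a_b$ be the $b$-th coordinate of $q_a$.

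Let $K$ be the compact set of all coherent families $g=(g_a)_{a\in[\kappa]^{<\omega}}$ with $\|g_a\|\le1$ for all $a$.
\medskip

\noindent{\sc Claim.} Let $\cH\sub[\kappa]^{<\omega}$ be closed under taking subsets. Every coherent family $(g_a)_{a\in\cH}$ of vectors of norm at most $1$ extends to an element of $K$.
\medskip

Indeed, we can define the missing $g_a$ by induction on $|a|$, choosing a preimage of $(g_b)_{b\subsetneq a}$ under $q_a$ in the unit ball of $G_a$.
\medskip

Let $E_a\sub C(K)$ consist of the functions $g\mapsto f(g_a)$, where $f\in G_a^*$. By the claim, $g\mapsto g_a$ maps $K$ onto the unit ball of $G_a$. So $E_a$ is isometric to $G_a^*=\ell_\infty^{n(a)}$. Moreover $E_b\sub E_a$ for $b\sub a$. Let $X$ be the closure of $D=\bigcup_aE_a$. The closure of a directed union of isometric copies of spaces $\ell_\infty^n$ is an $L_1$-predual \cite{LL}.

The density of $X$ is at most $\kappa$. By the claim, unit vectors from $E_{\{\xi\}}$ and $E_{\{\eta\}}$ are at distance $2$ when $\xi\ne\eta$. So the density equals $\kappa$.

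Finally, let a linear functional $\vf$ on $D$ have norm at most $1$ on each of $E_{a_1},\dots,E_{a_m}$. Let $\cH$ be the family of sets contained in some $a_j$. For $b\in\cH$, the restriction of $\vf$ to $E_b$ is given by a unique vector $g_b$ in the unit ball of $G_b$, and these vectors are coherent. Extend them to $g\in K$. Evaluation at $g$ belongs to $B_{X^*}$ and agrees with $\vf$ on every $E_{a_j}$. By Lemma \ref{l:1}, $X$ has FN.
\end{proof}

\section{The constructible universe}\label{L}

In view of \cite{Sh74}, one might expect the equivalence in Theorem \ref{m:2} to hold for density $\omega_1$ when $V=L$. It does not. The example uses ladders of finite sets, in the manner of Hajnal--M\'at\'e graphs \cite{HM}. The guessing device is the one behind Devlin's principle $\diamondsuit^\sharp$ \cite{De}.

\begin{theorem}\label{L:1}
Assume $V=L$. There is a Banach space $X$ with an unconditional basis of size $\omega_1$ such that $\Ext(X,c_0)=0$ and $X$ does not have FN.
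\end{theorem}

\begin{proof}
For a limit ordinal $\delta\le\omega_1$, call a family $\cS$ of nonempty finite subsets of $\delta$ \emph{unbounded in $\delta$} if $\sup\{\min C:C\in\cS\}=\delta$.

For a countable limit $\delta$, let $M_\delta$ be the union of all $L_\gamma$, with $\gamma>\delta$, that satisfy $\mathsf{ZF}$ without the power set axiom and in which $\delta$ has uncountable cofinality. An $\omega$-sequence cofinal in $\delta$ appears at a countable level of $L$, so $M_\delta$ is countable. We need two facts.
\begin{enumerate}[(1)]
\item If $Z\sub L_{\omega_1}$, then $Z\cap L_\delta\in M_\delta$ for club many $\delta$.
\item If $\cS\in M_\delta$ is unbounded in $\delta$ and $N:[\delta]^{<\omega}\to\omega$ belongs to $M_\delta$, then $N$ is constant on some $\cS'\sub\cS$ that belongs to $M_\delta$ and is unbounded in $\delta$.
\end{enumerate}
For (1), apply condensation to a continuous chain of countable elementary submodels of $L_{\omega_2}$ containing $Z$. For (2), argue in one of the models $L_\gamma$ that contains both $\cS$ and $N$.

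Fix also a $\diamondsuit$-sequence $\cS_\delta\sub[\delta]^{<\omega}$. Thus each $\cS\sub[\omega_1]^{<\omega}$ satisfies $\cS\cap[\delta]^{<\omega}=\cS_\delta$ for stationarily many $\delta$.

We build a family $\cA$ of nonempty finite subsets of $\omega_1$, adding at stage $\delta$ the sets with maximum $\delta$. We always add $\{\delta\}$. Call a limit ordinal $\delta$ \emph{active} if $\cS_\delta$ belongs to $M_\delta$, is unbounded in $\delta$, and consists of sets already put into $\cA$. For active $\delta$, enumerate the functions $[\delta]^{<\omega}\to\omega$ in $M_\delta$, apply (2) to them successively, and diagonalize. This gives sets $C^\delta_j\in\cS_\delta$, for $j\in\omega$, such that
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item $\min C^\delta_j\to\delta$, and the sequence $(N(C^\delta_j))_j$ is eventually constant for every $N:[\delta]^{<\omega}\to\omega$ in $M_\delta$.
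\end{enumerate}
We add all the sets $C_j^\delta\cup\{\delta\}$ to $\cA$. Note that $\cA$ contains the nonempty initial segments of its members.

Let $X$ be the completion of $c_{00}(\omega_1)$ in the norm
\[\|x\|=\sup\Big\{\sum_\alpha\psi(\alpha)x(\alpha):\ \sum_{\alpha\in C}|\psi(\alpha)|\le1\mbox{ for all }C\in\cA\Big\}.\]
The unit vectors $e_\alpha$ form a normalized $1$-unconditional basis. If $C$ is contained in a member of $\cA$, then $\|\sum_{\alpha\in C}\pm e_\alpha\|\le1$.
\medskip

\noindent{\sc Claim A.} $X$ does not have FN.
\medskip

Given $F:\omega_1\to[\omega_1]^{<\omega}$, call a set $C$ \emph{free} if $\alpha\notin F(\beta)$ for all distinct $\alpha,\beta\in C$. We show by induction on $m\ge1$ that the family $\cS^m$ of free $m$-element members of $\cA$ is unbounded in $\omega_1$. This is clear for $m=1$.

Assume it for $m$. By (1), there are stationarily many $\delta$ such that $\cS_\delta=\cS^m\cap[\delta]^{<\omega}$, this family belongs to $M_\delta$ and is unbounded in $\delta$, and $F(\alpha)\sub\delta$ for $\alpha<\delta$. Each such $\delta$ is active. For large $j$ the set $C^\delta_j$ misses $F(\delta)$, so $C^\delta_j\cup\{\delta\}\in\cS^{m+1}$. By (3), $\cS^{m+1}$ is unbounded in $\omega_1$.

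Suppose that $X$ has FN. By Theorem \ref{f:3}(iv), so does $c_{00}(\omega_1)$, with some $A$ and $r$. Fix an integer $m>r$, and let $F(\alpha)$ be the union of the supports of the vectors in $A(me_\alpha)$. Take a free $C\in\cA$ of size $m$, and put $S=\{me_\alpha:\alpha\in C\}$ and $\vf(x)=\sum_{\alpha\in C}x(\alpha)$.

The support of any $b\in A[S]$ meets $C$ in at most one point, so $|\vf(b)|\le1$. The vector $z=\sum_{\alpha\in C}e_\alpha$ belongs to $B_X\cap\aco S$, and yet $\vf(z)=m>r$. This contradiction proves Claim A.
\medskip

\noindent{\sc Claim B.} Every operator $T:X\to\ell_\infty/c_0$ has a lifting.
\medskip

We may assume that $\|T\|<1$. Let $f_\alpha:\omega\to[-1,1]$ represent $Te_\alpha$. If $C$ is contained in a member of $\cA$, then
\[\limsup_n\sum_{\alpha\in C}|f_\alpha(n)|=\max_\pm\Big\|T\sum_{\alpha\in C}\pm e_\alpha\Big\|<1.\]
So there is $N(C)\in\omega$ such that $\sum_{\alpha\in C}|f_\alpha(n)|\le1$ for all $n\ge N(C)$. Put $N(C)=0$ for all other finite sets $C$.

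By (1) there is a club $E$ such that $N|[\delta]^{<\omega}\in M_\delta$ for $\delta\in E$. The points of $E$ cut $\omega_1$ into countable intervals, each containing its left endpoint, which we call \emph{blocks}. Choose $h:\omega_1\to\omega$ so that
\begin{enumerate}[(a)]
\item $N(C)\le\max_{\alpha\in C}h(\alpha)$ whenever $C\ne\emptyset$ lies in one block;
\item $N(C^\delta_j)\le h(\delta)$ whenever $\delta$ is active and $C^\delta_j$ is not contained in the block of $\delta$.
\end{enumerate}
To arrange (a), enumerate each block in type at most $\omega$, and make $h(\alpha)\ge N(C)$ for the finitely many $C$ in which $\alpha$ is listed last. Condition (b) also imposes only a finite lower bound on $h(\delta)$. Indeed, by (3), the numbers $N(C_j^\delta)$ are bounded if $\delta\in E$, while almost all $C_j^\delta$ lie in the block of $\delta$ if $\delta\notin E$.

Put $\psi_n(\alpha)=f_\alpha(n)$ if $n\ge h(\alpha)$, and $\psi_n(\alpha)=0$ otherwise. We check that $\sum_{\alpha\in C}|\psi_n(\alpha)|\le2$ for all $C\in\cA$ and $n\in\omega$. Let $C'=\{\alpha\in C:h(\alpha)\le n\}$. We may assume that $C'\ne\emptyset$; put $\delta=\max C'$.

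If $C\cap(\delta+1)$ lies in one block, then $N(C')\le n$ by (a), and the sum is at most $1$. Otherwise $C\cap(\delta+1)=C^\delta_j\cup\{\delta\}$ for some $j$, and $N(C_j^\delta)\le h(\delta)\le n$ by (b). In that case the sum is at most $1+|f_\delta(n)|\le2$.

Thus each $\psi_n$ defines a functional on $X$ of norm at most $2$. The operator $Ux=(\psi_n(x))_n$ satisfies $QUe_\alpha=Te_\alpha$ for all $\alpha$, so it lifts $T$. By Lemma \ref{p:2}, the proof is complete.
\end{proof}

\section{Remarks and open problems}\label{op}

The bound on density in Theorem \ref{m:2} is used to place $X$ in an intermediate model, over which a generic operator $X\to\ell_\infty/c_0$ is then added. For a larger space the construction gives operators only on small subspaces. We do not know how to extend them, since $\ell_\infty/c_0$ is not injective.

\begin{problem}
Is it consistent that every Banach space $X$ with $\Ext(X,c_0)=0$, of any density, has the Freese--Nation property?
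\end{problem}

By Theorem \ref{L:1}, the continuum hypothesis does not imply our characterization for density $\omega_1$. A positive answer to the next question would give a model in which it covers all subspaces of $\ell_\infty$.

\begin{problem}
Is it consistent with $\CH$ that every Banach space $X$ of density $\omega_1$ with $\Ext(X,c_0)=0$ has the Freese--Nation property?
\end{problem}

\end{document}
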